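\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{result}{Result}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Which proton-DVCS cross sections can be described?\\ An exact answer at all twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the cross sections, differences of polarized cross sections and beam spin
asymmetries that the reaction $ep\to ep\gamma$ can produce on an unpolarized proton at one
$(x_B,Q^2,t)$ point, with exact kinematics and arbitrary Compton amplitudes. For all beam energies
and both beam charges, they depend on twelve real numbers. We give necessary and sufficient
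inequalities for these numbers to come from an amplitude, and we find that the allowed set is convex.
We also prove that, in a local fit of the twelve complex Compton form factors to such cross sections,
every local minimum is global. Three electron energies isolate the interference term with no
assumption on the twist, whereas two leave one number free. At leading twist the solutions form a
three-dimensional sphere, which gives sharp intervals for the Compton form factors in closed form.
\end{abstract}

\section{Introduction}

Generalized Parton Distributions (GPDs) correlate the position and the momentum of the partons in
the nucleon; Refs.~\cite{diehl,klm} review the formalism and define the usual variables. In Deeply
Virtual Compton Scattering (DVCS), they enter through Compton Form Factors (CFFs). There are twelve
complex CFFs at each kinematic point, four of which remain at leading twist and leading order. The
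DVCS amplitude is observed in interference with the known Bethe-Heitler (BH) amplitude.

Guidal~\cite{guidal} compared a few models of the GPD $H$ with the early Jefferson Lab (JLab)
data~\cite{halla,clas} at $x_B=0.36$, $Q^2=2.3$~GeV$^2$ and $-t=0.28$~GeV$^2$. None of them
reproduced together the dependence on the azimuthal angle $\Phi$ of the unpolarized cross section
$\sigma$, the difference of polarized cross sections $\Delta\sigma$ and the beam spin asymmetry (BSA)
$\Delta\sigma/\sigma$. He suggested that the failure might not depend on the model, and left open
the role of the other GPDs. The underlying question is which data can come from a Compton amplitude
at all.

This question has since been approached by fits~\cite{fitter,moutarde,dupre}, which
Ref.~\cite{dupre} restarts hundreds of times to guard against local minima. The harmonic expansion
of the cross section~\cite{dgpr,bmk} has been made exact~\cite{bmj,bmmp}. With two beam energies,
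Hall A found that the leading-twist, leading-order description fails and that the extracted
interference depends on which helicity-flip CFFs are added~\cite{glimpse}. This has been read as
showing that an energy separation needs assumptions~\cite{burkert}. Later fits include all the
helicity-flip CFFs~\cite{georges}. At twist two, the information in the data has been studied with
harmonics~\cite{sgj}, Rosenbluth plots~\cite{kl}, likelihoods~\cite{adams} and
Jacobians~\cite{ranjan}. Positivity constraints on the $\gamma^*p$ structure functions alone are
also known~\cite{ds}. To our knowledge, none of these works gives a necessary and sufficient
criterion for a set of data to be describable.

Our goal is to give this criterion (Result~\ref{r:set}) and to draw its consequences for fits
(Results~\ref{r:fit} and~\ref{r:lt}). We work at lowest order in QED, with massless leptons and an
unpolarized target. We fix $(x_B,Q^2,t)$ strictly inside the physical region, with $0<-t<Q^2$ and
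$G_EG_M\neq0$. Only gauge invariance and parity are imposed on the Compton amplitude.

\section{The JLab observables}

\subsection{The $ep\to ep\gamma$ amplitude}

Let $k,k'$ be the lepton momenta, $p,p'$ the proton momenta and $q'$ the photon momentum, with
$q=k-k'$ and $\Delta=p'-p$. We set
\begin{equation}
\delta=\sqrt{-t},\quad \kappa=\frac{\delta}{Q},\quad \bar M^2=M^2+\frac{\delta^2}{4},\quad
\xi=\frac{x_B(1-\kappa^2)}{2-x_B(1+\kappa^2)},\quad \cosh\eta=\frac{\delta}{2\xi\bar M},
\end{equation}
with $\eta>0$, and $D=Q^2-\delta^2$. As in Ref.~\cite{bmmp}, we take the two photons collinear:
\[
\Delta=(0,0,0,\delta),\qquad q'=\frac{D}{2\delta}(1,0,0,1),\qquad
\frac{p+p'}{2}=\bar M(\cosh\eta,\sinh\eta,0,0).
\]
For a four-vector $V$, write $\hat V=V^0+\vec V\cdot\vec\sigma$ and
$\check V=V^0-\vec V\cdot\vec\sigma$. The lepton momenta with $k-k'=q$ are
$\hat k=\lambda\lambda^\dagger$ and $\hat k'=\lambda'\lambda'^\dagger$, where
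\begin{equation}
\lambda=\sqrt{\frac{\nu}{\delta}}\binom{Q}{\delta w},\qquad
\lambda'=\sqrt{\frac{\nu}{\delta}}\binom{Qw^*}{\delta},\qquad
r=|w|^2<1,\qquad \nu=\frac{1}{1-r}.
\end{equation}
Thus one complex number $w$ carries both the beam energy and $\Phi$. One has $2k'\cdot q'=\nu D$
and $2k\cdot q'=\nu rD$. We exclude the collinear point $w=0$.

Each hadronic amplitude is a $2\times2$ matrix in the proton spins, which we define in the frame
where $\vec p+\vec p\,'=0$, reached by a boost along $x$. We expand it on
$(1,i\sigma_y,\sigma_x,\sigma_z)$ and regard it as a vector of $\mathbb C^4$. The spin average is
then the product $\langle X,Y\rangle=X^\dagger Y$. In that frame, the electromagnetic current is
$J^0=2MG_E$, $\vec J=iG_M\,\vec\sigma\times\vec\Delta$. Boosting back gives $J^3=0$ and, with
$J_0=J^0$ and $J_\pm=J^1\pm iJ^2$,
\begin{equation}
\begin{aligned}
J_0&=(2MG_E\cosh\eta,\ \delta G_M\sinh\eta,\ 0,\ 0),\\
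J_\pm&=(2MG_E\sinh\eta,\ \delta G_M\cosh\eta,\ \pm\delta G_M,\ 0).
\end{aligned}
\label{J}
\end{equation}
These three vectors are real and linearly independent, and \emph{their fourth component vanishes}.

For a right-handed lepton, the two BH diagrams give
\[
L=\frac{\lambda'^\dagger\,\check\varepsilon\,(\hat k'+\hat q')\,\check J\,\lambda}{\nu D}
 -\frac{\lambda'^\dagger\,\check J\,(\hat k-\hat q')\,\check\varepsilon\,\lambda}{\nu rD},
\qquad \check J=\begin{pmatrix}J_0&-J_-\\-J_+&J_0\end{pmatrix}.
\]
Here $\check\varepsilon=-\sqrt2\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ for photon
helicity $+$, and it is the transpose for helicity $-$. We multiply out the matrices, keeping the
two diagrams in order, and then use $\nu(1-r)=1$. In units of $\sqrt2\,Q^2/D$,
\begin{align*}
L_+&=-\Big[\tfrac{\nu-\kappa^2+\nu\kappa^2r}{\kappa}J_0-(\nu-\kappa^2)wJ_--\nu w^*J_+\Big]
 +\nu\Big[\tfrac{1+\kappa^2}{\kappa}J_0-wJ_--\tfrac1wJ_+\Big]\\
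&=-\big(J_+/w-2\kappa J_0+\kappa^2wJ_-\big),\\
L_-&=-\nu w\Big[\tfrac{1+\kappa^2}{\kappa}wJ_0-w^2J_--J_+\Big]
 +\tfrac{1}{w^*}\Big[\tfrac{\nu r+\kappa^2+\nu\kappa^2}{\kappa}wJ_0-\nu w^2J_--(\nu r+\kappa^2)J_+\Big]\\
&=-(w/w^*)\big(\kappa^2J_+/w-2\kappa J_0+wJ_-\big).
\end{align*}
These short expressions are a crossed form of the familiar $\gamma^*\to q\bar qg$ helicity
amplitudes~\cite{bg}.

Let $T^\mu$ be the Compton tensor contracted with the polarization of a final photon of helicity
$+$. Since $q\cdot T=0$,
\[
\lambda'^\dagger\check T\lambda=-\sqrt2\,Q\nu\,(A+wB+w^2C),\qquad
(A,B,C)=\frac{\big(T^1+iT^2,\ -2\kappa(T^0+T^3),\ T^1-iT^2\big)}{\sqrt2}.
\]
The vectors $A,B,C\in\mathbb C^4$ are arbitrary. They hold the helicity-conserving, longitudinal
and double-flip CFFs respectively.

The reflection $y\to-y$ acts on the spin matrices as $\Pi=\mathrm{diag}(1,1,-1,-1)$. It gives
$J_\mp=\Pi J_\pm$ and $J_0=\Pi J_0$, and it replaces $(A,B,C)$ by $(\Pi C,\Pi B,\Pi A)$ for photon
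helicity $-$. For a lepton of charge $e=\pm1$, the full amplitude is
$\lambda'^\dagger\check T\lambda/Q^2+eL/\delta^2$, which fixes our sign for $T$. We drop $\Pi$ and
an overall phase from the second helicity amplitude and obtain
\begin{align}
\sigma+\Delta\sigma={}&\big\|\nu(A+wB+w^2C)+e\,(j_+/w-2\kappa j_0+\kappa^2wj_-)\big\|^2\nonumber\\
&+\big\|\nu(rA+w^*B+w^*C/w)+e\,(wj_+-2\kappa j_0+\kappa^2j_-/w)\big\|^2,
\label{master}
\end{align}
where $j_m=\gamma J_m$ and $\gamma=1/[Q\kappa^2(1-\kappa^2)]$. By the same reflection,
$\sigma-\Delta\sigma$ follows from $w\to w^*$. The cross section $d\sigma/dx_BdQ^2dtd\Phi$ is
expressed in units of $\alpha_{\rm em}^3x_By^2/(4\pi Q^6\sqrt{1+\epsilon^2})$, with
$\epsilon=2x_BM/Q$~\cite{bmj}.

\subsection{Cross sections and differences of cross sections}

Let $X=A+C$ and $Y=A-C$, and let $Z=(X,B)$ be the $4\times2$ matrix with columns $X$ and $B$. Write
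$A_m=j_m\cdot A$, and likewise for $B$ and $C$. We define five quadratic and seven linear real
quantities:
\begin{gather}
W=Z^\dagger Z,\qquad W_Y=\|Y\|^2,\qquad
\ell=(a_0,a_1,a_3,\re\alpha,\im\alpha,\re\beta,\im\beta),\label{twelve}\\
\alpha=A_++\kappa^2C_-^*,\qquad \beta=B_+-2\kappa C_0^*,\nonumber\\
a_0=\kappa\re(\kappa B_--2A_0),\qquad a_1=\kappa\re(\kappa A_--2B_0),\qquad a_3=\re C_+.\nonumber
\end{gather}
Put $w=\rho z$ with $\rho>0$ and $|z|=1$. The squared Compton part of Eq.~\eqref{master} is
\[
\nu^2\Big\{(1+r^2)(\|A\|^2+\|C\|^2)+2r\|B\|^2
+2\re\big[(\rho z+\rho^3z^*)\langle X,B\rangle+r(z^2+z^{*2})\langle A,C\rangle\big]\Big\},
\]
and the interference part is
\[
2e\nu\re\Big[\alpha\,(z/\rho+\rho^3z^*)+\beta\,(z^2+rz^{*2})+a_0(1+r)+2\rho\,(a_1z+a_3z^3)\Big].
\]

We now use the variables $(n_0,n_1,n_2)=\nu\,(1+r,\,2\re w,\,2\im w)$, which satisfy
$n_0^2-n_1^2-n_2^2=1$. The factor $n_0^2-1=4\nu^2r$ is proportional to the product of the BH
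propagator denominators. The two parts become
\begin{align}
\sigma-\sigma_{\rm BH}&=p_2+\frac{p_3}{n_0^2-1},\qquad
\Delta\sigma=-n_2\Big[\im W_{12}+4e\,\frac{n_0\im\alpha+n_1\im\beta}{n_0^2-1}\Big],\label{obs}\\
p_2&=\tfrac12(1+n_1^2)W_{11}+\tfrac12(n_0^2-1)W_{22}+n_0n_1\re W_{12}+\tfrac12(1+n_2^2)W_Y,\nonumber\\
p_3&=2e\big[(a_0n_0+a_1n_1)(n_0^2-1)+(n_0^2+1)n_1\re\alpha\nonumber\\
&\hspace{3.2cm}+n_0(n_1^2-n_2^2)\re\beta+n_1(n_1^2-3n_2^2)\,a_3\big].\nonumber
\end{align}
For all energies, charges and helicities, the 24 real amplitudes therefore enter only through the
twelve numbers $(\ell,W,W_Y)$, and the cross sections are affine functions of these numbers.

\subsection{Dependence on the beam energy}

The $n_i$ are the components of $(k+k')/Q$ in an orthonormal basis of the space orthogonal to $q$.
In this basis, the projection of $p$ points along $(\cosh\psi_0,\sinh\psi_0,0)$, with
$\sinh\psi_0=2x_B\bar M\sinh\eta/(Q\sqrt{1+\epsilon^2})>0$. Computing $(k+k')\cdot p$ shows that a
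given beam energy fixes
\begin{equation}
u\equiv n_0\cosh\psi_0-n_1\sinh\psi_0=\frac{2-y}{y\sqrt{1+\epsilon^2}}\equiv\cosh\psi .
\end{equation}
This is a line in the $(n_0,n_1)$ plane. With the Trento angle $\Phi$,
\[
n_0=\cosh\psi_0\cosh\psi-\sinh\psi_0\sinh\psi\cos\Phi,\qquad n_2=\sinh\psi\sin\Phi .
\]

\begin{result}\label{r:energy}
Let the twelve numbers range over $\mathbb R^{12}$, and let $\sigma$ and $\Delta\sigma$ be known for
one beam charge on an interval of $\Phi$.
\begin{enumerate}
\item[(a)] At one energy with $\psi\ne\psi_0$, the functions $(n_0^2-1)(\sigma-\sigma_{\rm BH})$ and
$(n_0^2-1)\Delta\sigma/\sin\Phi$ are arbitrary polynomials in $\cos\Phi$ of degrees at most four and
two. They fix eight combinations of the twelve numbers.
\item[(b)] Two energies $u_1\neq u_2$ fix eleven combinations. The remaining freedom adds
$c(u^2+u_1u_2)$ to the squared DVCS term and $-c(u_1+u_2)u$ to the interference, with $c$ real.
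\item[(c)] A third energy, or one value of $\sigma$ with the opposite charge, then fixes all twelve.
\end{enumerate}
\end{result}

\begin{proof}
On a line $u=u_1$, the functions $n_0^2-1$, $n_0$ and $n_1$ form a basis of the quadratics in $n_0$.
Hence one energy fixes the three numbers in $\Delta\sigma$.

For $\sigma$, eliminate $n_2^2=n_0^2-1-n_1^2$, and call a polynomial even or odd according to its
behaviour under $(n_0,n_1)\to(-n_0,-n_1)$. Then $p_2$ is an arbitrary even quadratic, and $p_3$ is
an arbitrary element of the span of
\[
n_0(n_0^2-1),\quad n_1,\quad n_0^2n_1,\quad n_0n_1^2,\quad n_1^3 .
\]
In both cases the coefficients determine the corresponding numbers. The data fix the quartic
$P=(n_0^2-1)p_2+p_3$ on the lines $u=u_i$.

(a) On one line, $(n_0^2-1)p_2$ gives every quartic in $n_0$ that vanishes at $n_0=\pm1$. At these
two points, $P$ equals $p_3(1,x_1)$ and $-p_3(1,x_2)$, where
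$x_{1,2}=(\cosh\psi_0\mp u_1)/\sinh\psi_0$ are distinct and nonzero. Since $p_3(1,x)$ is $x$ times
an arbitrary quadratic, both values are arbitrary.

(b) If $P$ vanishes on two lines, then $P=(u-u_1)(u-u_2)(p_e+p_o)$, with $p_e$ an even quadratic
and $p_o$ a linear form. The even part of this identity is
\[
(u^2+u_1u_2)\,p_e-(u_1+u_2)\,u\,p_o=(n_0^2-1)\,p_2 .
\]
Restrict it to $n_0=1$, where $u$ is a coordinate. There $u^2+u_1u_2$ is coprime to $u$, so it
divides $p_o$, which has degree at most one. Thus $p_o$ and $p_e$ both vanish on $n_0=1$. By parity,
$p_o=0$ and $p_e=c(n_0^2-1)$. The change in $\sigma$ is $c(u-u_1)(u-u_2)$. Its even and odd parts
are those stated, and both have the allowed form.

(c) This change is nonzero at a third energy unless $c=0$. The same is true of the change
$c(u+u_1)(u+u_2)$ seen with the opposite charge.
\end{proof}

An energy separation without assumptions is therefore possible in principle. Two energies, as used
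in Ref.~\cite{glimpse}, fall short by a single term, which does not depend on $\Phi$.

\section{Data interpretation}

\subsection{The data that can be described}

Let $\cS\subset\mathbb R^{12}$ be the set of values of $(\ell,W,W_Y)$ produced by all $A,B,C$. For
real $c_0,c_1,c_3$ and complex $\zeta,\omega$, we write
$c\cdot\ell=c_0a_0+c_1a_1+c_3a_3+\re(\zeta^*\alpha+\omega^*\beta)$ and define
\begin{gather*}
U_A=\zeta j_+-2\kappa c_0j_0+\kappa^2c_1j_-,\qquad
U_B=\omega j_+-2\kappa c_1j_0+\kappa^2c_0j_-,\\
U_C=c_3j_+-2\kappa\omega^*j_0+\kappa^2\zeta^*j_-,\\
U=\big(\tfrac12(U_A+U_C),\,U_B\big),\qquad U_Y=\tfrac12(U_A-U_C),\qquad G=U^\dagger U .
\end{gather*}
These involve only the kinematics and the elastic form factors. By Eq.~\eqref{twelve},
\begin{equation}
c\cdot\ell=\re\tr(U^\dagger Z)+\re\langle U_Y,Y\rangle .
\label{dual}
\end{equation}
Below, $W\succeq W'$ means that $W-W'$ is positive semidefinite.

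\begin{result}\label{r:set}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $(\ell,W,W_Y)$ belongs to $\cS$.
\item[(ii)] Some amplitudes have the linear quantities $\ell$ and satisfy $Z^\dagger Z\preceq W$ and
$\|Y\|^2\le W_Y$.
\item[(iii)] $W\succeq0$, $W_Y\ge0$ and, for all $c=(c_0,c_1,c_3,\zeta,\omega)$,
\begin{equation}
c\cdot\ell\ \le\ \sqrt{\tr(GW)+2\sqrt{\det G\,\det W}}\ +\ \|U_Y\|\sqrt{W_Y}.
\label{criterion}
\end{equation}
\end{enumerate}
The set $\cS$ is convex and has a nonempty interior.
\end{result}

\begin{proof}
Clearly (i) implies (ii). For the converse, we use directions that the interference does not see.
By Eq.~\eqref{J}, $\ell$ does not depend on the fourth components. Let $\cK$ be the real vector
space of variations of $Z$ which have zero fourth row and which, at fixed $Y$, leave $\ell$
unchanged. It has dimension at least $12-7=5$.

Start from amplitudes as in (ii) and set their fourth components to zero, which preserves (ii).
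Take a nonzero $Z_1\in\cK$ and consider
\[
E(s)=W-(Z+sZ_1)^\dagger(Z+sZ_1).
\]
We have $E(0)\succeq0$ and $\tr E(s)\to-\infty$, so there is a largest $s\ge0$ with $E(s)\succeq0$.
At that value $E(s)$ is singular, since otherwise $s$ could be increased. A singular positive
semidefinite $2\times2$ matrix equals $m^\dagger m$ for some row vector $m\in\mathbb C^2$. Insert
$m$ as the fourth row of $Z+sZ_1$, and $(W_Y-\|Y\|^2)^{1/2}$ as the fourth component of $Y$. These
amplitudes give exactly $(\ell,W,W_Y)$, which proves (i).

Next fix $W\succeq0$ and $W_Y\ge0$. The matrices with $Z^\dagger Z\preceq W$ are $Z=OW^{1/2}$, with
$O$ of operator norm at most one. The values of $\ell$ allowed by (ii) thus form a compact convex
set. The maximum of $\re\tr(U^\dagger OW^{1/2})$ over $O$ is the sum $s_1+s_2$ of the singular
values of $UW^{1/2}$. These satisfy $s_1^2+s_2^2=\tr(GW)$ and $s_1^2s_2^2=\det G\det W$. By
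Eq.~\eqref{dual}, the right side of Eq.~\eqref{criterion} is therefore the maximum of $c\cdot\ell$
on that set. A compact convex set is the intersection of its supporting half-spaces, so (ii) and
(iii) are equivalent.

Finally, the conditions in (ii) are
\begin{equation}
\begin{pmatrix}W&Z^\dagger\\ Z&1\end{pmatrix}\succeq0,\qquad
\begin{pmatrix}W_Y&Y^\dagger\\ Y&1\end{pmatrix}\succeq0 .
\label{lmi}
\end{equation}
They are convex in all the variables jointly, so $\cS$ is convex. Every $\ell$ is reached, because
the $j_m$ are independent. Taking the two inequalities in (ii) strict then gives interior points.
\end{proof}

Sliding along an unobserved direction until a matrix loses rank is a classical idea in semidefinite
programming~\cite{barvinok}. Here the vanishing fourth component of the proton current absorbs the
rank that remains.

Result~\ref{r:set} answers the question for the three observables of Ref.~\cite{guidal} together.
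Error bands on $\sigma$ and $\Delta\sigma$ are linear inequalities on the twelve numbers. So is a
band on the BSA, once it is multiplied by $\sigma$. Deciding whether some amplitude passes through
all the bands is therefore exactly a semidefinite feasibility problem, Eq.~\eqref{lmi}. The same
holds for the allowed range of the positron cross section or of the squared DVCS term.

The map from the amplitudes to $\cS$ is polynomial and its image has an interior, so its
differential is generically of rank twelve. For generic amplitudes, the two-energy ambiguity of
Result~\ref{r:energy} is thus realized by other amplitudes, and a third electron energy is
necessary.

At a single energy with $\psi\neq\psi_0$, the criterion takes a simple form. \emph{For any two
curves as in Result~\ref{r:energy}(a), there is a threshold $K_*$ such that
$(\sigma+K,\Delta\sigma)$ can be described for every constant $K>K_*$ and for no $K<K_*$.} Indeed,
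the choice
\[
W_{11}=W_{22}=\cosh2\psi_0,\qquad W_{12}=-\sinh2\psi_0,\qquad W_Y=1
\]
is positive definite and gives $p_2=u^2$, which is independent of $\Phi$. Choose any twelve numbers
that reproduce the curves and add a multiple of this choice. Condition (ii) holds when the multiple
is large, and it persists when the multiple grows. The threshold is finite because $\sigma\ge0$.
Beyond leading twist, no further equality constrains the $\Phi$ shape; only the level of $\sigma$
is bounded.

\subsection{Local fits}

Consider any measurements of $\sigma$ and $\Delta\sigma$ at our kinematic point, at any angles,
energies and charges, with a fixed covariance matrix. Their $\chi^2$ is a convex quadratic function
of the twelve numbers, but a quartic function of the amplitudes.

\begin{result}\label{r:fit}
Let the 24 real amplitudes be unrestricted.
\begin{enumerate}
\item[(a)] Every local minimum of $\chi^2$ is a global minimum.
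\item[(b)] Choose up to four real linear combinations $\mu$ of the first three components of
$A,B,C$. The infimum of $\chi^2$ at fixed $\mu$ is a convex function of $\mu$.
\end{enumerate}
\end{result}

As we will see, the first three components are those that hold $\cH$, $\cE$ and $\tilde\cH$. The
$\Delta\chi^2$ region for $\im\cH$, for instance, is therefore always a single interval.

\begin{proof}
(b) Since $\dim\cK\ge5$, we can choose $Z_1$ in the previous proof so that it also leaves $\mu$
unchanged. The set of attainable $(\ell,W,W_Y,\mu)$ is then convex. Minimizing a convex function
over this set at fixed $\mu$ gives a convex function of $\mu$.

(a) At a local minimum, write the gradient with respect to the twelve numbers as
$d\chi^2=c\cdot d\ell+\tr(\Lambda\,dW)+\Lambda_Y\,dW_Y$, with $\Lambda$ Hermitian. The quadratic
function of the amplitudes
\[
g=c\cdot\ell+\tr(Z\Lambda Z^\dagger)+\Lambda_Y\|Y\|^2
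\]
is stationary there. Convexity of $\chi^2$ in the twelve numbers shows that any change of the
amplitudes raises $\chi^2$ at least as much as $g$. If $\Lambda\succeq0$ and $\Lambda_Y\ge0$, then
$g$ is convex and the minimum is global. It remains to prove these two inequalities.

Suppose that a variation $(Z_1,Y_1)$ leaves the twelve numbers unchanged to first order. A step of
size $s$ along it changes $\chi^2$ by $s^2b+O(s^4)$, where
\[
b=\tr(Z_1\Lambda Z_1^\dagger)+\Lambda_Y\|Y_1\|^2 .
\]
At a local minimum, no such variation can have $b<0$.

If $\Lambda_Y<0$, stationarity forces the fourth component of $Y$ to vanish. Varying this component
then gives $b<0$, a contradiction.

Suppose now that $\Lambda$ has a negative eigenvalue $-\theta$, with unit row eigenvector $d$. Let
$m$ be the fourth row of $Z$. Stationarity gives $m\Lambda=0$. If $m=0$, varying $m$ along $d$ gives
$b<0$. If $m\ne0$, then $\Lambda=-\theta\,d^\dagger d$ and $md^\dagger=0$.

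In this last case, we use two explicit elements of $\cK$. Take nonzero real vectors $x_*$ and $b_*$
with zero fourth component, such that
\[
x_*\cdot j_0=x_*\cdot(j_+-\kappa^2j_-)=0,\qquad b_*\cdot j_+=0 .
\]
Equation~\eqref{twelve} shows that $(ix_*,0)$ and $(0,ib_*)$ both belong to $\cK$. At least one of
them, which we call $Z_1$, has $Z_1d^\dagger\ne0$. Let $\dot W$ be the first-order change of $W$
along $Z_1$. Stationarity gives $\tr(\Lambda\dot W)=0$, that is, $d\dot Wd^\dagger=0$. In the
orthogonal basis $(m,d)$, one sees that every Hermitian matrix with this property can be written as
$-(m^\dagger m_1+m_1^\dagger m)$ for some row $m_1$. Inserting $m_1$ as the fourth row of $Z_1$
cancels the first-order change. The resulting variation has
\[
b=-\theta\big(\|Z_1d^\dagger\|^2+|m_1d^\dagger|^2\big)<0,
\]
again a contradiction.
\end{proof}

The test used in (a) is that of Burer and Monteiro~\cite{bm}. Their argument uses a rank-deficient
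factor, which corresponds to $m=0$ here; the two vectors $x_*$ and $b_*$ deal with the other case.

Both statements also hold for leading-twist fits in any convention where $A$, $B$ and $C$ are fixed
multiples of one free vector $F\in\mathbb C^4$. Indeed, $W$ and $W_Y$ are then proportional to
$\|F\|^2$, and the arguments given for $Y$ apply to $F$. Limits imposed on the CFFs, as in
Ref.~\cite{dupre}, are not covered and may create further minima.

\subsection{Leading twist}

We now set $B=C=0$, which is the leading-twist convention of Refs.~\cite{bmmp,glimpse}. The CFFs
are defined with $q'$ as the light-like vector:
\[
A=\frac{1}{(p+p')\cdot q'}\,\bar u(p')\Big[q'_\mu\gamma^\mu\,\cH
+\frac{i\sigma^{\mu\nu}q'_\mu\Delta_\nu}{2M}\,\cE
+q'_\mu\gamma^\mu\gamma_5\,\tilde\cH+\frac{\Delta\cdot q'}{2M}\gamma_5\,\tilde\cE\Big]u(p).
\]
The vector part is read from Eq.~\eqref{J}. In the frame $\vec p+\vec p\,'=0$, one has
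$\bar u\gamma^\mu\gamma_5u=(0,2\bar M\sigma_x,2\bar M\sigma_y,2M\sigma_z)$ and
$\bar u\gamma_5u=-\delta\sigma_z$. With $\tau=\delta^2/4M^2$, this gives
\begin{equation}
A=\Big(\frac{M}{\bar M}(\cH-\tau\cE),\ \ \xi\sinh\eta\,(\cH+\cE),\ \ \tanh\eta\,\tilde\cH,\ \
\frac{\xi}{\sqrt\tau}(\tau\tilde\cE-\tilde\cH)\Big).
\label{dict}
\end{equation}
In the general case, $B$ and $C$ have the same decomposition. From Eqs.~\eqref{J} and~\eqref{dict},
\[
\alpha=2\gamma\bar M\sinh\eta\ \mathcal C^I,\qquad
\mathcal C^I=F_1\cH+\tau F_2\cE+\xi G_M\tilde\cH .
\]
At large $Q^2$, Eq.~\eqref{obs} then reproduces the $\cos\Phi$ and $\sin\Phi$ interference terms of
Ref.~\cite{bmk}, with their signs and normalization.

With $N=\|A\|^2$, the exact observables are
\begin{equation}
\sigma-\sigma_{\rm BH}=\frac{n_0^2+1}{2}N
+2e\Big[a_0n_0+a_1n_1+\frac{n_0^2+1}{n_0^2-1}\,n_1\re\alpha\Big],\qquad
\Delta\sigma=-\frac{4e\,n_0n_2}{n_0^2-1}\im\alpha .
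\label{lt}
\end{equation}
One energy fixes these five numbers. In the quartic $P$, the leading coefficient gives $N$, the
value at $n_0=-1$ gives $\re\alpha$, and the remainder gives $a_0$ and $a_1$. Let $A_R$ be the unique
real vector with zero fourth component such that
\[
j_+\cdot A_R=\re\alpha,\qquad -2\kappa\,j_0\cdot A_R=a_0,\qquad \kappa^2j_-\cdot A_R=a_1 .
\]

\begin{result}\label{r:lt}
The data can be described by four leading-twist CFFs if and only if they have the form~\eqref{lt}
and
\begin{equation}
R^2\equiv N-\|A_R\|^2-\frac{(\im\alpha)^2}{\|j_+\|^2}\ \ge\ 0 .
\end{equation}
The solutions then form a three-dimensional sphere of radius $R$. They all have the same $\re\cH$,
$\re\cE$ and $\re\tilde\cH$. For any CFF $\mathcal F=f\cdot A$, with $f$ the real vector obtained by
inverting Eq.~\eqref{dict}, $\im\mathcal F$ fills exactly the interval with endpoints
\begin{equation}
\frac{f\cdot j_+}{\|j_+\|^2}\,\im\alpha\ \pm\ R\,\sqrt{\|f\|^2-\frac{(f\cdot j_+)^2}{\|j_+\|^2}}\ .
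\label{interval}
\end{equation}
\end{result}

\begin{proof}
The linear data fix the first three components of $\re A$, which are those of $A_R$, and the
component of $\im A$ along $j_+$. Four orthogonal real directions remain: the fourth component of
$\re A$, and the three components of $\im A$ orthogonal to $j_+$. The last condition, $\|A\|^2=N$,
says that their squares add up to $R^2$. The range of $f\cdot\im A$ on this sphere is
Eq.~\eqref{interval}.
\end{proof}

That $\sigma$ is sensitive to three real parts was known~\cite{kl,adams}. The feasibility
condition and the sharp intervals are what we add.

Let us evaluate Eq.~\eqref{interval} at the kinematics of Ref.~\cite{guidal}, with $G_E=0.50$ and
$G_M=1.41$. We have $\xi=0.198$, $\sinh\eta=0.937$ and $J_+=(0.879,1.022,0.746,0)$~GeV. For $\cH$,
the vector is $f=(M/\bar M,\ \xi\cosh^2\eta/\sinh\eta,\ 0,\ 0)$, and the endpoints are
\[
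\im\cH=0.96\,\im\mathcal C^I\pm0.65\,R .
\]
The half-widths for $\im\tilde\cH$, $\im\cE$ and $\im\tilde\cE$ are $1.3R$, $4.3R$ and $24R$. Thus
$\im\cH$ is the best constrained imaginary part, as local fits find~\cite{dupre}. When $R>0$, no
gain in precision on $\sigma$ and $\Delta\sigma$ can shrink these intervals.

\subsection{The GPD $H$ alone}

Finally, keep only $\cH$. Then $A=\cH v$, with $v=(M/\bar M,\ \xi\sinh\eta,\ 0,\ 0)$ and
$\|v\|^2=1-\xi^2$. For $F_1\ne0$, data of the form~\eqref{lt} can be described if and only if
\begin{equation}
A_R\ \text{is parallel to}\ v\qquad\text{and}\qquad
N=\|A_R\|^2+(1-\xi^2)\Big(\frac{\im\alpha}{j_+\cdot v}\Big)^2 .
\end{equation}
These are three equalities, which no model of $H$ can evade. In particular, the excess
$\Sigma=\sigma-\sigma_{\rm BH}$ is
\[
\Sigma=\frac{1-\xi^2}{2}(n_0^2+1)\,|\cH|^2
+2e\Big[(j_+\cdot v)\,n_1\Big(\kappa^2+\frac{n_0^2+1}{n_0^2-1}\Big)-2\kappa\,(j_0\cdot v)\,n_0\Big]\re\cH ,
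\]
so its values at any three angles obey a linear relation.

At the kinematics above and a beam energy of 5.75~GeV, we have $\kappa=0.349$, $j_0\cdot v=8.43$
and $j_+\cdot v=6.39$. At $\Phi=0^\circ$, $90^\circ$ and $180^\circ$, the pair $(n_0,n_1)$ is
$(1.572,-1.213)$, $(2.335,0.860)$ and $(3.099,2.933)$. Eliminating $|\cH|^2$ and $\re\cH$ gives
\begin{equation}
\Sigma(90^\circ)=0.31\,\Sigma(0^\circ)+0.51\,\Sigma(180^\circ).
\label{three}
\end{equation}
For comparison, the fit published in Table II of Ref.~\cite{halla} corresponds to
$(c_0^I,c_1^I,c_2^I)\simeq(2.28,2.22,-0.12)$ in the notation of Ref.~\cite{bmk}. This gives
$\Sigma\simeq-1$, $18$ and $17$~pb/GeV$^4$ at the three angles, so the left side of
Eq.~\eqref{three} is about twice the right side. This comparison is only an illustration. We have
not propagated the errors, the data have since been reanalyzed~\cite{defurne}, and the coefficients
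in Eq.~\eqref{three} depend on the leading-twist convention.

\section{Conclusion}

The difficulty met in Ref.~\cite{guidal} can now be stated exactly. At one beam energy, the $\Phi$
distributions of $\sigma$, $\Delta\sigma$ and the BSA contain eight numbers. The GPD $H$ alone
reaches a two-dimensional surface in this space. The four leading-twist CFFs reach a
five-dimensional convex region, bounded by one inequality. General amplitudes reach an
eight-dimensional convex region, bounded by a threshold on $\sigma$. For any number of energies and
both charges, Eq.~\eqref{criterion} is the complete criterion, and unrestricted local fits of the
cross sections have no false minima.

These results concern one $(x_B,Q^2,t)$ point and an unpolarized target, without radiative
corrections. They do not cover fits that tie several $Q^2$ values together or that include target
asymmetries. They decide whether a Compton amplitude exists, not whether it derives from a GPD. The
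precision that a three-energy separation can reach remains to be studied with real acceptances and
errors.

\end{document}
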